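# Sharp growth laws and phase diagrams for a bosonic particle source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butz and Spohn showed that a strong quantum source of free bosons produces exponentially many particles, and they left the critical regime open. We treat an arbitrary Hamiltonian and an arbitrary source state. The particle number is $O(t^2)$ below the first threshold and $O(t^4)$ at it, with optimal constants. For almost every coupling it is either exponential or $O(t^2)$, and we find the optimal Hausdorff dimension of the exceptions. Growth is exponential once the coupling exceeds $\sqrt3$ times the energy spread of the source, and $\sqrt3$ is optimal. The transition need not be unique: for $-\Delta$ with a Schwartz source, linear and exponential phases can alternate on prescribed open sets.

## 1. The model and previous results

A *source* is a self-adjoint operator $H$ together with a unit vector $\phi$. Let $P=|\phi\rangle\langle\phi|$, and let $A=-iH+\lambda P$ with $\lambda>0$. In the bosonic model of [1], started from the vacuum, the one-particle density matrix and the particle number are
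$$\rho(t)=2\lambda\int_0^t e^{sA}Pe^{sA^*}ds=e^{tA}e^{tA^*}-1,\qquad N_\lambda(t)=\operatorname{tr}\rho(t).$$

Butz and Spohn proved the following [1, Theorems 3.3, 3.5, 3.6].

- If $\tau=\int_0^\infty|\langle\phi,e^{-itH}\phi\rangle|\,dt<\infty$ and $\lambda<1/\tau$, then $\lim_t N_\lambda'(t)\le 2\lambda/(1-\lambda\tau)^2$.
- For every source, $N_\lambda$ grows exponentially for all sufficiently large $\lambda$.
- Some sources give exponential growth for all $\lambda>0$.

They write that the critical regime, "which in principle could be more complicated, remains to be explored."

Krapivsky, Mallick and Sels [2] studied a single-site source on $\mathbb Z^d$. On $\mathbb Z$ they found growth of order $t^2$ below the threshold and $t^4$ at it, with explicit constants. The other later work I know concerns fermions or particular lattice models with baths or dephasing [3, 4, 5]. I know of no earlier polynomial bound in the critical regime for general sources.

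## 2. Results

The limit $\gamma(\lambda)=\lim_{t\to\infty}(2t)^{-1}\log N_\lambda(t)$ exists by Lemma 6 below. Call $\lambda$ *stable* if $\gamma(\lambda)=0$. The stable set is bounded and relatively closed in $(0,\infty)$. The *first threshold* is
$$\lambda_c=\inf\{\lambda>0:\gamma(\lambda)>0\}.$$
Fix any $d\ge1$. A *Laplacian source* has $H=-\Delta$ on $L^2(\mathbb R^d)$ and $\hat\phi$ compactly supported.

**Theorem 1 (extremal sources).** Let $K\subset(0,\infty)$ be nonempty, bounded and relatively closed. There is a source with stable set exactly $K$ whose particle number $N^K$ has the following property. Every source that is stable at all points of $K$ satisfies
$$N_\lambda(t)\le N^K_\lambda(t)\qquad\text{for all }\lambda>0,\ t\ge0 .$$
For $K=(0,c]$ the extremal source is the chain: $(Hf)_n=\frac c2(f_{n+1}+f_{n-1})$ on $\ell^2(\mathbb Z)$, with $\phi=\delta_0$. Whenever $K$ contains an interval $(0,c]$, the extremal source can also be chosen to be a Laplacian source.

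**Theorem 2 (the critical regime).** Every source with $\lambda_c>0$ satisfies
$$\limsup_{t\to\infty}\frac{N_\lambda(t)}{t^2}\le\frac{4\lambda^4}{\lambda_c^2-\lambda^2}\quad(\lambda<\lambda_c),\qquad 
\limsup_{t\to\infty}\frac{N_{\lambda_c}(t)}{t^4}\le\frac43\lambda_c^4,$$
and $\gamma(\lambda)\le\sqrt{\lambda^2-\lambda_c^2}$ for $\lambda>\lambda_c$. One Laplacian source attains all three bounds.

For every $\beta\in[1,4]$ there is a Laplacian source with stable set $(0,1]$ and $N_1(t)\sim Ct^\beta$, where $C>0$.

Since always $N_\lambda(t)\ge2\lambda t$, the possible growth exponents at the first threshold form exactly the interval $[1,4]$.

**Theorem 3 (all stable couplings).** The following hold for every source.

(a) For each $\beta\ge2$, the set of stable $\lambda$ with $N_\lambda(t)\neq O(t^\beta)$ has zero $(2/\beta)$-dimensional Hausdorff measure. In particular, **for almost every $\lambda$, the particle number either grows exponentially or is $O(t^2)$.**

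(b) On any nondegenerate interval of stable couplings, $N_\lambda(t)=O(t^2)$ at interior points and $N_\lambda(t)=O(t^4)$ at positive endpoints.

(c) For every stable $\lambda$ and all $t\geq0$, we have $N_\lambda(t)\le B(2\lambda t)$, where
$$B(s)=\sum_{k\ge0}\binom{2k}{k}\frac{s^{k+1}}{((k+1)!)^2}\sim\frac{e^{4\sqrt s}}{16\pi\sqrt s}\qquad(s\to\infty).$$

The dimension in (a) is optimal. For each $\beta>2$, some Laplacian source has a compact set of stable couplings, of dimension $2/\beta$, on which $N_\lambda(t)\ne O(t^b)$ for every $b<\beta$.

The bound in (c) is attained for all $t$ by one source. Laplacian sources that are stable at $\lambda$ can have $\limsup_t t^{-1/2}\log N_\lambda(t)$ arbitrarily close to $4\sqrt{2\lambda}$.

Let $\mu$ be the spectral measure of $(H,\phi)$.

**Theorem 4 (location of the transitions).**

(a) If $\mu$ has a bounded density and $M=\pi\|d\mu/ds\|_\infty$, then $\lim_tN'_\lambda(t)\le2\lambda/(1-\lambda M)^2$ for $\lambda<1/M$.

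(b) If $\phi\in D(H)$ and $\sigma^2=\|H\phi\|^2-\langle\phi,H\phi\rangle^2$, then $\lambda_c\le\sqrt2\,\sigma$, and growth is exponential for every $\lambda>\sqrt3\,\sigma$.

The thresholds $1/M$, $\sqrt2\,\sigma$ and $\sqrt3\,\sigma$ are optimal.

Part (a) contains the bosonic linear-growth theorem of [1], because $M\le\tau$. It also covers cases with $\tau=\infty$, such as uniform $\mu$.

**Theorem 5 (prescribed phase diagrams).** Let $L,E\subset(0,\infty)$ be disjoint open sets, with $(0,\varepsilon]\subset L$ and $[\Lambda,\infty)\subset E$ for some $0<\varepsilon<\Lambda$. There is a Laplacian source with $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ such that, with constants $C_\lambda>0$:

- $N_\lambda(t)\sim C_\lambda t$ for $\lambda\in L$;
- $N_\lambda$ grows exponentially for $\lambda\in E$;
- $N_\lambda(t)\sim C_\lambda t^2$ for every other $\lambda>0$.

These sources have $\tau<\infty$. Thus, even under the hypothesis of [1], increasing $\lambda$ can turn exponential growth back into linear growth, and this can happen infinitely often.

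**Credit for the methods.** Theorem 1 uses a continuous-time version of Rogosinski's truncation argument for subordinate functions [6], together with a theorem of Elliott and Jury [7]. Section 7 uses the counting-function method from the theory of composition operators [8]. The asymptotics of the chain are due to [2]; the new point is that they bound every source. Growth of order $e^{O(\sqrt t)}$, and the special role of the integration operator, are familiar from Livšic's theory of dissipative operators (see [9] for Livšic's theorem). In Theorem 3(c), the claim of novelty concerns the exact bound and its sharpness for $-\Delta$.

## 3. Reduction to a self-map of the half-plane

Let $\Pi=\{\operatorname{Re}z>0\}$, and for $z\in\Pi$ put
$$F(z)=\langle\phi,(z+iH)^{-1}\phi\rangle=\int\frac{d\mu(s)}{z+is},\qquad \Phi=1/F.$$
By the Nevanlinna representation theorem, the functions $\Phi$ arising from probability measures $\mu$ form exactly the class
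$$\mathcal S=\{\Phi:\Pi\to\Pi\text{ holomorphic},\ \Phi(x)/x\to1\text{ as }x\to+\infty\}.$$
Every $\mu$ comes from a source: take multiplication by $s$ on $L^2(\mu)$ and $\phi=1$.

Cauchy–Schwarz gives $\operatorname{Re}F(z)\ge|F(z)|^2\operatorname{Re}z$, so
$$\operatorname{Re}\Phi(z)\ge\operatorname{Re}z\qquad(\Phi\in\mathcal S).\tag{1}$$
Also $\Phi(z)/z\to1$ nontangentially at infinity, so $\mathcal S$ is closed under composition.

For functions of time, a hat denotes the Laplace transform. By the Paley–Wiener theorem it identifies $L^2(0,\infty)$ with the Hardy space $H^2=H^2(\Pi)$.

Put $u(t)=e^{tA}\phi$ and $a(t)=\langle\phi,u(t)\rangle$. Then $|a(t)|\le e^{\lambda t}$ and $(\|u\|^2)'=2\lambda|a|^2$. Hence, as in [1],
$$N'_\lambda(t)=2\lambda\|u(t)\|^2=2\lambda+4\lambda^2\int_0^t|a(s)|^2ds.\tag{2}$$
For $\operatorname{Re}z>\lambda$, the resolvent identity gives
$$\hat u(z)=\frac{(z+iH)^{-1}\phi}{1-\lambda F(z)},\qquad \hat a(z)=\frac1{\Phi(z)-\lambda}.\tag{3}$$
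Thus $N$ depends only on $\mu$. Translating $\mu$ multiplies $a$ by a phase and does not change $N$.

**Lemma 6.** We have $\gamma(\lambda)=\sup(\{0\}\cup\{\operatorname{Re}z:\Phi(z)=\lambda\})$. The stable set is $(0,\infty)\setminus\Phi(\Pi)$. For stable $\lambda$, (3) holds on all of $\Pi$, with absolutely convergent Laplace integrals.

*Proof.* Call the supremum $\gamma_0$. If $\Phi(z)=\lambda$, then $(z+iH)^{-1}\phi$ is an eigenvector of $A$ with eigenvalue $z$. Therefore
$$N_\lambda(t)\ge\|e^{tA}\|^2-1\ge e^{2t\operatorname{Re}z}-1.$$
Together with $N_\lambda(t)\ge2\lambda t$, this gives the lower bound.

Now let $x>\gamma_0$. On $\operatorname{Re}z\ge x$, the function $1-\lambda F$ has no zeros and tends to $1$ at infinity, so its reciprocal is bounded. Also $F(x+\cdot)\in H^2$, since it is the transform of $e^{-xt}\langle\phi,e^{-itH}\phi\rangle$. By (3) and uniqueness of Laplace transforms, $e^{-xt}a\in L^2$. By (2), both $N_\lambda(t)$ and $\|u(t)\|^2$ are $O(e^{2xt})$. All the assertions follow. ∎

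The stable set is relatively closed because $\Phi(\Pi)$ is open. It is bounded by [1, Theorem 3.5].

## 4. Proof of Theorem 1

Elliott and Jury [7, Theorem 3.1] proved the following. If $\psi:\Pi\to\Pi$ is holomorphic and $z/\psi(z)\to\ell\in(0,\infty)$ nontangentially at infinity, then $f\mapsto f\circ\psi$ has norm $\sqrt\ell$ on $H^2$. In particular,
$$\|f\circ\psi\|_{H^2}\le\|f\|_{H^2}\qquad(\psi\in\mathcal S).\tag{4}$$

**Lemma 7.** Let $\Phi_1=\Phi_2\circ\psi$ with $\Phi_2,\psi\in\mathcal S$. The corresponding particle numbers satisfy $N_{1,\lambda}(t)\le N_{2,\lambda}(t)$ for all $\lambda$ and $t$.

*Proof.* By (1) and (3), $\hat a_1=\hat a_2\circ\psi$ on $\operatorname{Re}z>\lambda$. Fix $T>0$ and let $b_2=a_2\mathbf 1_{[0,T]}$. By (4), $\hat b_2\circ\psi=\hat b_1$ for some $b_1$ with $\|b_1\|_2\le\|b_2\|_2$. For $\operatorname{Re}z\ge\lambda+1$, (1) gives
$$|\hat a_1(z)-\hat b_1(z)|\le\int_T^\infty e^{(\lambda-\operatorname{Re}\psi(z))t}dt\le e^{\lambda T}e^{-T\operatorname{Re}z}.$$
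So $e^{Tz}(\hat a_1-\hat b_1)/z$ belongs to the Hardy space of the half-plane $\operatorname{Re}z>\lambda+1$. By Paley–Wiener, $\int_0^t(a_1-b_1)$ vanishes for $t\le T$. Thus $a_1=b_1$ almost everywhere on $[0,T]$, and
$$\int_0^T|a_1|^2\le\|b_1\|_2^2\le\int_0^T|a_2|^2.$$
Now integrate (2). ∎

Call $\Phi\in\mathcal S$ *regular at infinity* if it extends meromorphically to a neighbourhood of $\infty$, where it equals $z+O(1)$ and takes imaginary values on the imaginary axis. By Stieltjes inversion, $\mu$ then has compact support.

**Lemma 8.** For $K$ as in Theorem 1, there is a universal covering $\Phi_K:\Pi\to\Pi\setminus K$ that lies in $\mathcal S$ and is regular at infinity. For any such covering, every $\Phi\in\mathcal S$ omitting $K$ equals $\Phi_K\circ\psi$ for some $\psi\in\mathcal S$.

*Proof.* The open set $\Pi\setminus K$ is connected because $K$ is bounded. Take a universal covering of it by the unit disc. Choose $R>\sup K$, and let $q$ be an inverse branch on the simply connected set $U=\{w\in\Pi:|w|>R\}$.

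As $w$ approaches the arc $\{iy:|y|>R\}\cup\{\infty\}$, we have $|q(w)|\to1$. Otherwise the points $w$ would accumulate inside $\Pi\setminus K$. By reflection, $q$ extends holomorphically across this arc, in the coordinate $1/w$. Its derivative on the arc is nonzero, since it maps one side of the arc into the disc.

Identify the disc with $\Pi$ so that $q(\infty)=\infty$. Then $q(w)=cw+O(1)$ with $c>0$, and a dilation makes $c=1$. The resulting covering $\Phi_K$ agrees near infinity with the local inverse of $q$. This proves the first assertion.

For the second, let $q$ be the local inverse of $\Phi_K$ at infinity. For some $x_0$, the path $\Phi(x)$, $x\ge x_0$, lies in the domain of $q$. Lift $\Phi$ to $\psi:\Pi\to\Pi$ with $\psi(x_0)=q(\Phi(x_0))$. Uniqueness of path lifting gives $\psi(x)=q(\Phi(x))$ for $x\ge x_0$. Hence $\psi(x)/x\to1$. ∎

By Lemma 6, the source associated with $\Phi_K$ has stable set exactly $K$. Lemmas 7 and 8 give the inequality in Theorem 1. Two cases are explicit.

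**The chain.** The function $\sqrt{z^2+c^2}$ maps $\Pi$ conformally onto $\Pi\setminus(0,c]$. Its reciprocal is the function $F$ of the arcsine law on $[-c,c]$, which is the spectral measure of the chain. Thus
$$\Phi_{(0,c]}(z)=\sqrt{z^2+c^2}.\tag{5}$$

**The integration operator.** Let $Vf(x)=\int_0^xf$ on $L^2(0,1)$, and take $H=ic(V-V^*)$ and $\phi=1$. Since $V+V^*=P$, at $\lambda=c$ we have $A=2cV$. Therefore
$$a(t)=\sum_{n\ge0}\frac{(2ct)^n}{n!\,(n+1)!},\qquad\hat a(z)=\frac{e^{2c/z}-1}{2c}.\tag{6}$$
By (3), $\Phi(z)=c\coth(c/z)$. The map $z\mapsto e^{-2c/z}$ is a universal covering of the punctured disc, and $\Phi$ is a Möbius transform of it. Thus
$$\Phi_{\{c\}}(z)=c\coth(c/z).\tag{7}$$

The next lemma completes the proof of Theorem 1.

**Lemma 9.** If $\lambda_c>0$, then $\mu$ is absolutely continuous. If $\mu$ is absolutely continuous with compact support, then some Laplacian source has the same particle numbers.

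*Proof.* Let $c=\lambda_c>0$. By Lemma 8 and (5), $F=(\psi^2+c^2)^{-1/2}$ with $\psi\in\mathcal S$. At least one of $|\psi\pm ic|$ is at least $c$, and $\psi\pm ic\in\Pi$. Hence
$$|F|^{3/2}\le C\operatorname{Re}\big[(\psi-ic)^{-3/4}+(\psi+ic)^{-3/4}\big].$$
The right side is positive and harmonic. By the Herglotz representation, its integrals over the segments $x+i[-R,R]$ stay bounded as $x\downarrow0$. So the Poisson integrals $\pi^{-1}\operatorname{Re}F(x-is)$ are bounded in $L^{3/2}_{\rm loc}(ds)$. They converge weakly to $\mu$, which is therefore absolutely continuous.

For the second assertion, translate $\mu$ so that its density $m$ is supported in $(0,\infty)$, and set
$$\hat\phi(p)=\big(2|S^{d-1}|^{-1}|p|^{2-d}\,m(|p|^2)\big)^{1/2}.\tag{8}$$
Polar coordinates show that $(-\Delta,\phi)$ has spectral density $m$. ∎

## 5. Proof of Theorem 2

Put $c=\lambda_c$. All couplings in $(0,c]$ are stable, so Theorem 1 reduces the upper bounds to the chain. For any source,
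$$\hat a=\frac{2\lambda}{\Phi^2-\lambda^2}+\frac1{\Phi+\lambda}.\tag{9}$$
The last term lies in $H^2$, by (4) applied to $f(z)=1/(z+\lambda)$.

For the chain, the first term is $2\lambda/(z^2+\kappa^2)$ with $\kappa^2=c^2-\lambda^2$. Up to an $L^2$ function, therefore,
$$a(t)=\frac{2\lambda\sin\kappa t}{\kappa}\quad(\lambda<c),\qquad a(t)=2ct\quad(\lambda=c).$$
By (2), $N_\lambda(t)\sim4\lambda^4t^2/\kappa^2$ and $N_c(t)\sim\frac43c^4t^4$. For $\lambda>c$, Lemma 6 gives $\gamma=\sqrt{\lambda^2-c^2}$. This proves the three bounds. By Lemma 9, a Laplacian source attains them.

To obtain the other exponents, take $0<\theta\le1$ and define
$$j(z)=\tfrac12\big(z+\sqrt{z^2+1}\big),\qquad\psi(z)=z^\theta j(z)^{1-\theta},\qquad\Phi=\sqrt{\psi^2+1}.$$
The function $j$ lies in $\mathcal S$. It is continuous and zero-free on $\overline\Pi$, with $|j(z)|\asymp1+|z|$. The argument of $\psi$ is a convex combination of those of $z$ and $j$, so $\psi\in\mathcal S$.

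Since $\psi$ maps $(0,\infty)$ onto itself, the stable set of $\Phi$ is exactly $(0,1]$. Also $\Phi$ is regular at infinity, so Lemma 9 provides a Laplacian source. At $\lambda=1$, (9) shows that $\hat a-2/\psi^2\in H^2$.

If $\theta<1/4$, then $\psi^{-2}\in H^2$. Thus $a\in L^2$ and $N_1(t)\sim Ct$.

If $\theta>1/4$, dominated convergence gives, as $x\downarrow0$,
$$x^{4\theta-1}\int_{\mathbb R}\frac{dy}{|\psi(x+iy)|^4}=\int_{\mathbb R}\frac{|j(x+ixv)|^{4\theta-4}}{|1+iv|^{4\theta}}\,dv\longrightarrow C\in(0,\infty).$$
By Plancherel, $\int_0^\infty e^{-2xt}|a|^2dt\sim C'x^{1-4\theta}$. Karamata's Tauberian theorem [10, §XIII.5] yields $\int_0^t|a|^2\sim C''t^{4\theta-1}$. By (2), $N_1(t)$ is asymptotic to a positive multiple of $t^{4\theta}$. ∎

## 6. Proofs of Theorem 3(c) and Theorem 4

**Theorem 3(c).** Apply Theorem 1 with $K=\{\lambda\}$, and write $N^K_\lambda(t)=B(s)$ with $s=2\lambda t$. By (2), (6) and Vandermonde's identity, $B(0)=0$, $B'(0)=1$, and
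$$B''(s)=\Big(\sum_{n\ge0}\frac{s^n}{n!(n+1)!}\Big)^2=\sum_{n\ge0}\binom{2n+2}{n}\frac{s^n}{((n+1)!)^2}.$$
Integrating twice gives the stated series. In terms of the modified Bessel function,
$$B''(s)=\frac{I_1(2\sqrt s)^2}{s}\sim \frac{e^{4\sqrt s}}{4\pi s^{3/2}},$$
which gives the asymptotics of $B$. The source (7) attains the bound.

For Laplacian sources, fix $0<\eta<1$ and define
$$\frac1{\psi(z)}=\frac{1-\eta}z+\eta F_0(z),\qquad F_0(z)=\frac2{z+\sqrt{z^2+4\lambda^2}},\qquad\Phi=\lambda\coth(\lambda/\psi).$$
Here $F_0$ corresponds to the semicircle law on $[-2\lambda,2\lambda]$. So $\psi\in\mathcal S$, and $\lambda$ is stable for $\Phi$.

Since $|F_0|\le1/\lambda$, we have $|\lambda/\psi|\le1$ when $|z|\ge\lambda$. When $|z|\le\lambda$, $\operatorname{Re}(\lambda/\psi)\ge\lambda\eta\operatorname{Re}F_0$ is bounded below by a positive constant. Hence $F=\lambda^{-1}\tanh(\lambda/\psi)$ is bounded on $\Pi$, and $\mu$ has a bounded density. Since $\Phi$ is regular at infinity, Lemma 9 applies. For $x>0$,
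$$\hat a(x)=\frac{e^{2\lambda/\psi(x)}-1}{2\lambda}\ge\frac{e^{2\lambda(1-\eta)/x}-1}{2\lambda}.$$

Suppose $N_\lambda(t)=O(e^{b\sqrt t})$. Since $N_\lambda'(t)\le N_\lambda(t+1)$, (2) and Cauchy–Schwarz give $\int_0^t|a|=O(\sqrt t\,e^{b\sqrt t/2})$. Integration by parts then gives $\log|\hat a(x)|\le(b^2/16+o(1))/x$ as $x\downarrow0$. Therefore $b\ge4\sqrt{2\lambda(1-\eta)}$. ∎

**Theorem 4(a).** We have $M=\sup_\Pi\operatorname{Re}F$. This also shows $M\le\tau$, since $|F|\le\tau$. If $\lambda M<1$, then $|1-\lambda F|\ge1-\lambda M$, so $\lambda$ is stable. By (3) and Plancherel,
$$2x\int_0^\infty e^{-2xt}\|u(t)\|^2dt=\frac x\pi\int_{\mathbb R}\frac{\|(x+iy+iH)^{-1}\phi\|^2}{|1-\lambda F(x+iy)|^2}dy\le\frac1{(1-\lambda M)^2}.$$
The function $\|u(t)\|$ is nondecreasing. Let $x\downarrow0$ and use (2). The example $\Phi(z)=z+1$ has $M=\lambda_c=1$, so the threshold is optimal.

**Theorem 4(b).** Expanding $F$ to second order gives
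$$\operatorname{Re}\Phi(x)=x+\sigma^2/x+o(1/x)\qquad(x\to+\infty).$$
Suppose $\Phi=\Phi_K\circ\psi$ with $\psi\in\mathcal S$ and $\Phi_K(z)=z+v/z+O(z^{-3})$, where $v>0$. By (1) and $\psi(x)\sim x$,
$$\operatorname{Re}\Phi(x)\ge x+v/x+o(1/x),$$
so $\sigma^2\ge v$. In (5), $v=c^2/2$, and in (7), $v=c^2/3$. By Lemma 8, $\lambda_c^2\le2\sigma^2$, and $\lambda^2\le3\sigma^2$ for every stable $\lambda$. The sources (5) and (7) give equality. ∎

## 7. Proof of Theorem 3(a) and (b)

Let $K$ be the stable set, $J=\overline K$ and $\Omega=\Pi\setminus K$. We use standard potential theory from [11]. Polar Borel sets have Hausdorff dimension zero, so there is nothing to prove if $J$ is polar.

Otherwise let $\omega$ be the equilibrium measure of $J$, and put
$$g(w)=\int\log|w-s|\,d\omega(s)-\log\operatorname{cap}J.$$
This function is nonnegative and subharmonic on $\mathbb C$. Off $J$, it is the Green function of $\widehat{\mathbb C}\setminus J$ with pole at infinity. By Frostman's theorem it vanishes on $J$ outside a polar set.

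**Proposition 10.** Let $\lambda\in K$ and $0<p\le1$. If $g(w)\le C|w-\lambda|^p$ for all $w\notin J$ near $\lambda$, then $N_\lambda(t)=O(t^{2/p})$.

*Proof.* Define the counting function $n(w)=\sum_{\Phi(z)=w}\operatorname{Re}z$, with multiplicities. It vanishes outside $\Omega$. Write $G_D$ for the Green function of a domain $D$. Lindelöf's inequality states that
$$\sum_{\Phi(z)=w}G_\Pi(x,z)\le G_\Omega(\Phi(x),w).$$
As $x\to+\infty$, $G_\Pi(x,z)=\log|(x+\bar z)/(x-z)|\sim2\operatorname{Re}z/x$. Fatou's lemma gives
$$n(w)\le\liminf_{x\to+\infty}\tfrac x2\,G_\Omega(\Phi(x),w).\tag{10}$$
Using $G_\Omega\le G_\Pi$, we get $n(w)\le\operatorname{Re}w$.

Next choose $R>\max J+1$, and let $w\in\Omega$ with $|w|<R$. Harnack's inequality in $\{|\zeta|>R\}\cup\{\infty\}$ gives
$$G_\Omega(\zeta,w)\le G_{\widehat{\mathbb C}\setminus J}(\zeta,w)\le3g(w)\qquad(\zeta\in\Pi,\ |\zeta|=2R).$$
On $\{\zeta\in\Pi:|\zeta|>2R\}$, the function $G_\Omega(\cdot,w)$ is bounded and harmonic, and it vanishes on the imaginary axis. Let $\vartheta(\zeta)$ be the angle subtended at $\zeta$ by the segment $[-2iR,2iR]$. It is positive and harmonic, equals $\pi/2$ on the semicircle, and is $O(R/|\zeta|)$.

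The maximum principle gives $G_\Omega(\zeta,w)\le\frac6\pi g(w)\vartheta(\zeta)$ in this region. By (10), $n(w)\le C_Rg(w)$. Since $g$ is locally bounded, the hypothesis now yields
$$n(w)\le C_1|w-\lambda|^p\qquad(|w-\lambda|\le1).$$

For $x>0$, apply Plancherel on vertical lines to $\hat a'=-\Phi'/(\Phi-\lambda)^2$, and then change variables to $w=\Phi(z)$. With $d^2z$ denoting area measure,
$$\int_0^\infty e^{-2xt}|a|^2dt=\frac2\pi\int_\Pi(\operatorname{Re}z-x)_+|\hat a'(z)|^2\,d^2z\le\frac2\pi\int_\Pi\frac{(n(w)-x)_+}{|w-\lambda|^4}\,d^2w.$$
The region $|w-\lambda|>1$ contributes $O(1)$, because $n(w)\le\operatorname{Re}w$. In the remaining region, the integrand vanishes unless $|w-\lambda|>(x/C_1)^{1/p}$. That region therefore contributes at most
$$4C_1\int_{(x/C_1)^{1/p}}^\infty r^{p-3}dr=O(x^{1-2/p}).$$
Taking $x=1/t$ gives $\int_0^t|a|^2=O(t^{2/p-1})$, and (2) finishes the proof. ∎

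**Part (b).** If $J$ contains a compact interval $I$, then $g$ is at most the Green function of $\widehat{\mathbb C}\setminus I$. The latter is $O(|w-\lambda|)$ at interior points $\lambda$ of $I$, and $O(|w-\lambda|^{1/2})$ at its endpoints. Apply Proposition 10.

**Part (a).** Put $p=2/\beta$. For a finite measure $\omega$, the set
$$\{\lambda:\limsup_{r\downarrow0}r^{-p}\omega([\lambda-r,\lambda+r])=\infty\}$$
has zero $p$-dimensional Hausdorff measure [12, Theorem 6.9]. Discard this set and the polar subset of $J$ where $g\ne0$. At every remaining $\lambda\in K$, Jensen's formula gives
$$\frac1{2\pi}\int_0^{2\pi}g(\lambda+re^{i\theta})\,d\theta=\int_0^r\omega([\lambda-s,\lambda+s])\frac{ds}s=O(r^p).$$
Since $g$ is nonnegative and subharmonic, its values on $|w-\lambda|\le r/2$ are at most three times this mean. Proposition 10 applies. ∎

### Optimality of the dimension

Fix $\beta>2$ and $p=2/\beta$. Put $\ell_n=(n!)^{-1/p}$ and $\delta_n=\ell_{n-1}/n$. Start with $[2,3]$ as generation one. For $n\ge2$, divide each interval of generation $n-1$ into $n$ cells of length $\delta_n$. In each cell, keep the concentric closed interval of length $\ell_n$. Let $X$ be the resulting Cantor set.

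Give each interval of generation $n$ the mass $1/n!=\ell_n^p$. An interval of length $r\in[\ell_{n+1},\ell_n)$ meets at most two of them. Its mass is therefore at most $2(n+1)r^p=O(r^{p-\eta})$ for every $\eta>0$. The mass distribution principle and the natural covers give $\dim X=p$.

Take the extremal Laplacian source for $K=(0,1]\cup X$, and fix $\lambda\in X$. Let $L_n$ be the hyperbolic length in $\Omega=\Pi\setminus K$ of the segment $\{\lambda+iy:\ell_n\le y\le1\}$. We normalize the metric of $\Pi$ as $|dz|/\operatorname{Re}z$.

Since $\Omega$ contains the first quadrant, its length element on this segment is at most $(1/y+1)\,dy$. So the part $\delta_k/2\le y\le\ell_{k-1}$ has length at most $\log(2k)+1$.

For large $k$, the annulus $\ell_k<|w-\lambda|<\delta_k/2$ lies in $\Omega$. Use the coordinate $s=\log y$ on the corresponding part of the segment. The range of $s$ has length $O(\log k)$. Let $D$ be the distance from $s$ to the ends of that range. The map $\zeta\mapsto\lambda+ie^\zeta$ sends the disc $|\zeta-s|<D$ into $\Omega$. By Schwarz–Pick and the preceding bound, the length element is at most $\min(2,2/D)\,ds$. This part therefore has length $O(\log\log k)$.

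Summing over $k$ gives $L_n\le(1+o(1))\log n!$. Lift the segment through the covering $\Phi_K$, starting from a fixed preimage of $\lambda+i$. The covering is a local isometry, so we obtain points $z_n\in\Pi$ with
$$\Phi_K(z_n)=\lambda+i\ell_n,\qquad\operatorname{Re}z_n\ge(n!)^{-1-o(1)}.$$
By (3), $|\hat a(z_n)|=(n!)^{1/p}$.

Suppose $N_\lambda(t)=O(t^b)$. Since $tN_\lambda'(t)\le N_\lambda(2t)$, (2) and Cauchy–Schwarz give $\int_0^t|a|=O(t^{b/2})$. Hence $|\hat a(z)|\le C(1+(\operatorname{Re}z)^{-b/2})$ on $\Pi$. Evaluating at $z_n$ gives $b\ge2/p=\beta$. ∎

## 8. Proof of Theorem 5

Every open subset of $\mathbb R$ is the positivity set of a bounded nonnegative smooth function. So we can choose a smooth $h$ with $|h|<1$ that is positive on $L$, negative on $E$, and zero on $Q=(0,\infty)\setminus(L\cup E)$.

Construct a smooth, regular, simple curve $\Gamma$ from five pieces.

1. It descends the imaginary axis from $i\infty$ to $2i$.
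2. It passes through $\{0<\operatorname{Re}w<\varepsilon,\ \operatorname{Im}w>0\}$ to $\varepsilon+ih(\varepsilon)$.
3. It follows the graph $x+ih(x)$ for $\varepsilon\le x\le\Lambda$.
4. It passes through the open fourth quadrant, outside the rectangle $[\varepsilon,\Lambda]\times[-1,1]$, to $-2i$.
5. It descends the imaginary axis to $-i\infty$.

Where the curve leaves and rejoins the axis, let its real part be $e^{-1/|s|}$ in a local parameter $s$. Then $\operatorname{Re}w=\chi(w)^2$ on $\Gamma$, for a smooth, compactly supported function $\chi\ge0$ on $\Gamma$.

Let $D\subset\Pi$ be the component of $\mathbb C\setminus\Gamma$ containing $[\Lambda,\infty)$. The other component contains $(-\infty,\varepsilon]$. Within the rectangle, $D$ is the part above the graph. Consequently
$$E\subset D,\qquad Q\subset\partial D,\qquad (L\cup\{0\})\cap\overline D=\varnothing.$$

Let $\Phi:\Pi\to D$ be a Riemann map fixing infinity. By reflection and a dilation of $\Pi$, we may take $\Phi\in\mathcal S$ regular at infinity.

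The Kellogg–Warschawski theorem [13, Theorems 3.5 and 3.6] says that a Riemann map onto a $C^\infty$ Jordan domain extends to a diffeomorphism of the closures. Apply it to the bounded domain $\{1/w:w\in D\}$. It shows that $\Phi$ is smooth and injective on $\overline\Pi$, with $\Phi'\ne0$.

The function $F=1/\Phi$ is bounded, so $\mu$ has density
$$m(s)=\frac1\pi\operatorname{Re}F(-is)=\frac1\pi\left(\frac{\chi(\Phi(-is))}{|\Phi(-is)|}\right)^2.$$
Thus $\sqrt m\in C_c^\infty(\mathbb R)$. After a translation, (8) gives a Laplacian source with $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and the same particle numbers. It remains to check the three regimes.

If $\lambda\in E$, then $\lambda\in\Phi(\Pi)$, and growth is exponential by Lemma 6.

If $\lambda\in L$, then $|\Phi(z)-\lambda|\ge c(1+|z|)$ on $\Pi$ for some $c>0$. So $a\in L^2$, and (2) gives $N_\lambda(t)\sim C_\lambda t$.

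If $\lambda\in Q$, then $\Phi-\lambda$ has exactly one zero $iy_0$ in $\overline\Pi$, and it is simple. Put $b=1/\Phi'(iy_0)$. The function
$$\frac1{\Phi(z)-\lambda}-\frac b{z-iy_0}$$
is bounded on $\Pi$ and is $O(1/|z|)$ at infinity, so it lies in $H^2$. Hence $a(t)-be^{iy_0t}\in L^2$, and (2) gives $N_\lambda(t)\sim2\lambda^2|b|^2t^2$. ∎
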